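\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defin}{Definition}
\newtheorem{cnstr}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\textbf{Which Optimal Locally Repairable Codes\\ Come from Reed--Solomon Codes?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally repairable code (LRC) of length $n$, dimension $k$ and locality $r$ allows each symbol to be rebuilt from $r$ others. When $r+1$ divides $n$, the Singleton-type bound on its distance is met over small fields by subcodes of Reed--Solomon (RS) codes. Extending this to the remaining lengths has been an open problem since 2013. We solve the problem for RS-based codes. For $k>6r$, we determine exactly the triples $(n,k,r)$ for which some LRC meeting the bound lies in a generalized RS code of the same distance. For all these triples we give an explicit code over a small field. The classification shows that for a positive proportion of parameters the bound is attainable, but not in this way over any field.

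We then show that changing the algebraic family does not remove the obstacle. For infinitely many attainable triples, every algebraic geometry code containing an optimal LRC has designed distance $\Omega(n^{1/3})$ below the bound, and a linearized RS supercode of the right distance needs a field of superpolynomial size.
\end{abstract}

\section{Introduction}

An erasure code in a storage cluster has two tasks. It must survive many simultaneous failures, which calls for a large minimum distance. It must also repair a single failure cheaply, which calls for small locality.

An $(n,k,r)$ \emph{locally repairable code} (LRC) is a linear $[n,k]$ code in which every coordinate lies in the support of a dual codeword of weight at most $r+1$. We assume $r<k$ and write $\kappa=\lceil k/r\rceil$. Gopalan \emph{et al.}~\cite{GHSY} proved that the distance of such a code is at most
\begin{equation}
d^*=n-k-\kappa+2. \label{eq:bound}
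\end{equation}
We call an LRC \emph{optimal} if its distance equals $d^*$.

Tamo, Papailiopoulos and Dimakis~\cite{TPD} constructed optimal LRCs over exponentially large fields when $r+1$ divides $n$. They asked for explicit constructions over small fields, and for lengths not divisible by $r+1$. For divisible lengths, Tamo and Barg~\cite{TB} answered the first question with subcodes of Reed--Solomon (RS) codes. Their idea has since been applied to shortened codes~\cite{KBTY}, to rational functions~\cite{JMX} and to algebraic curves~\cite{BTV,LMX}.

For other lengths the bound is not always attainable, and when it is, the repair groups may have to overlap~\cite{SDYL,WZ,WFEH}. Khabbazian~\cite{Kh} reduced attainability over large fields to an extremal problem on multigraphs. It is natural to hope that a suitable variant of the Tamo--Barg construction covers every attainable triple. We make this hope precise as follows.

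\begin{defin}
An optimal LRC is \emph{RS-based} if it is contained in a generalized RS code of minimum distance $d^*$, possibly over an extension field.
\end{defin}

An RS-based code inherits both its distance and a fast decoder from its supercode.

{\bf Our Contribution:}
For $k>6r$ we give a necessary and sufficient numerical condition for an RS-based optimal $(n,k,r)$ LRC to exist (Theorem~\ref{th:main}). Sufficiency comes from an explicit construction, which extends a Tamo--Barg code by symbols shared among many repair groups. Necessity holds over every field, with no assumption on the repair groups or the evaluation points.

The condition is strictly stronger than attainability. The optimal LRCs that it excludes account for a positive proportion, approaching $1/8$ in a suitable range, of the residues of $n$ modulo $r+1$ and $k$ modulo $r$ (Corollary~\ref{cor:gap}).

We also find attainable triples that defeat the two main generalizations of RS codes. On curves of any genus, the designed distance of a supercode falls short of $d^*$ by $\Omega(n^{1/3})$, and our estimate of this gap is asymptotically tight (Theorem~\ref{th:ag}). With linearized RS codes, the field must have size $n^{(1-o(1))\log_2\log n}$ (Theorem~\ref{th:skew}). These impossibility results concern codes whose distance is inherited from a supercode in one of these families. We do not prove a field size lower bound for arbitrary optimal LRCs.

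The closest earlier work is that of Han, Yildiz and Hassibi~\cite{HYH}. They exhibit a prescribed $12\times36$ parity-check support pattern whose optimal distance cannot be inherited from a generalized RS code. They ask for necessary and sufficient conditions on such patterns. In our setting no pattern is prescribed, and the obstruction comes from the three numbers $n,k,r$ alone. The situation contrasts with support constraints on the generator matrix, where RS subcodes always suffice by the GM-MDS theorem~\cite{Lov,YH}.

Section~\ref{sec:code} gives the construction and states the classification. Section~\ref{sec:matroid} collects the facts we need about repair groups, and Section~\ref{sec:converse} proves the converse. Section~\ref{sec:gap} counts the parameters that RS codes miss. Section~\ref{sec:general} treats algebraic geometry codes and linearized RS codes.

\section{Code Construction}\label{sec:code}

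Write $y^+=\max\{y,0\}$. We call $(n,k,r)$ \emph{admissible} if there are integers $s\ge0$ and $1\le m\le r+1$ such that, with $t=\kappa+s$,
\begin{equation}
sm\le n-k-\kappa
\qquad\text{and}\qquad
n+s\,(n-tm)^+\le t(r+1). \label{eq:adm}
\end{equation}

The code will have $t$ repair groups, each built on a fibre of the map $x\mapsto x^m$. These fibres supply $tm$ symbols. If more symbols are needed, each additional one is placed in $s+1$ groups. The second inequality says that the groups have room for this.

\begin{cnstr}\label{con}
Let $s,m,t$ satisfy \eqref{eq:adm}. Let $q>\max\{n,tm\}$ be a prime power with $q\equiv1\pmod m$. Choose distinct nonzero $m$-th powers $c_1,\dots,c_t\in\F_q$, and let $F_i=\{x:x^m=c_i\}$.

If $n\le tm$, let $X$ be any $n$-subset of $\bigcup_iF_i$. Otherwise, let $X$ consist of $\bigcup_iF_i$ and $u=n-tm$ further elements $x_1,\dots,x_u$ of $\F_q$. Let $I_j\subseteq[t]$ consist of the $s+1$ indices $(j-1)(s+1)+1,\dots,j(s+1)$, taken modulo $t$. Define $\lambda_1,\dots,\lambda_t\in\F_q^X$ by
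\[
\lambda_i(x)=
\begin{cases}
1, & x\in F_i,\\[1mm]
\displaystyle\prod_{l\in I_j\setminus\{i\}}\frac{x_j^m-c_l}{c_i-c_l}, & x=x_j\text{ and } i\in I_j,\\[3mm]
0, & \text{otherwise.}
\end{cases}
\]
The parity checks of the code are $\lambda_1,\dots,\lambda_t$ and the vectors $(x^e)_{x\in X}$ for $0\le e\le n-k-\kappa$.
\end{cnstr}

For example, $(n,k,r)=(21,10,4)$ is admissible with $s=2$ and $m=4$. We obtain a code of distance $10$ over $\F_{25}$ from five fibres of size four and one symbol shared by three groups. By Lemma~\ref{lem:union} below, disjoint repair groups cannot give this distance.

{\bf Remarks}
\begin{itemize}
\item When $n\le tm$, this is the parity-check form of a shortened Tamo--Barg code~\cite{TB,KBTY}. The additional ingredient here is the case $n>tm$.
\item The first inequality in \eqref{eq:adm} gives $tm\le n+\kappa r-k<2n$. Hence any prime power $q>2n$ with $q\equiv1\pmod m$ can be used. There is such a prime of size $O(n)$ for fixed $r$, and one of size $n^{O(1)}$ for all $r$ by Linnik's theorem.
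\end{itemize}

\begin{theo}\label{th:main}
\begin{enumerate}
\item If $(n,k,r)$ is admissible, then Construction~\ref{con} is an RS-based optimal $(n,k,r)$ LRC.
\item If $k>6r$ and an RS-based optimal $(n,k,r)$ LRC exists over some field, then $(n,k,r)$ is admissible.
\end{enumerate}
\end{theo}

We prove the theorem in Section~\ref{sec:converse}. The main tool for the second part is developed in Section~\ref{sec:matroid}: any $\kappa$ local checks combine to a parity check of the supercode. For an RS supercode these combinations are polynomials, and we shall see that any three of a suitable family parametrize a conic.

\section{Matroids and Overlapping Repair Groups}\label{sec:matroid}

\subsection{Repair Systems}

A \emph{repair system} of an LRC $C$ is a family $\lambda_1,\dots,\lambda_t\in C^\perp$ of words of weight at most $r+1$ whose supports $G_1,\dots,G_t$ cover all coordinates, and which is minimal with this property. We call the $G_i$ \emph{groups}. By minimality, each group has a \emph{private} coordinate, lying in no other group. In the language of~\cite{TPD}, the groups have a nontrivial union. In particular, the $\lambda_i$ are linearly independent.

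Every LRC has a repair system and has distance at least two. So an optimal LRC has $n\ge k+\kappa$. We shall also use the inequality
\begin{equation}
k+\kappa\ge(\kappa-1)(r+1)+2, \label{eq:kk}
\end{equation}
which restates $k>(\kappa-1)r$. It implies that every repair system of an optimal LRC has $t\ge\kappa$. Extending the field changes neither the distance of a code nor the validity of a repair system.

\subsection{Connections to Code Distance}

The next two lemmas are known in various forms~\cite{TPD,Kh,HYH}. We include their short proofs.

\begin{lem}\label{lem:union}
In a repair system of an optimal LRC, any $\kappa$ groups cover at least $k+\kappa$ coordinates.
\end{lem}

\begin{IEEEproof}
Otherwise they lie in a set $Y$ of $k+\kappa-1$ coordinates. The restriction of the code to $Y$ satisfies $\kappa$ independent checks, so it has dimension less than $k$. Hence some nonzero codeword vanishes on $Y$, and its weight is at most $d^*-1$.
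\end{IEEEproof}

\begin{lem}\label{lem:exist}
Let $G_1,\dots,G_t$, with $t\ge\kappa$, be sets of size at most $r+1$ that cover $[n]$. Suppose that each has a private element and that any $\kappa$ of them cover at least $k+\kappa$ elements. Then an optimal $(n,k,r)$ LRC exists over every sufficiently large field. It can be chosen inside a generalized RS code of distance $n-k-t+1$.
\end{lem}

\begin{IEEEproof}
Put $s=t-\kappa$ and $h=n-k-t$. For $I\subseteq[t]$, let $X(I)$ be the set of elements that lie in no $G_i$ with $i\notin I$. If $|I|\le s$, the sets indexed outside $I$ cover at least $k+t-|I|$ elements, since each set beyond the first $\kappa$ adds a private element. Thus $|X(I)|\le h+|I|$, and in particular $h\ge0$.

Take a parity-check matrix with $h$ Vandermonde rows and $t$ rows of indeterminates supported on the sets $G_i$. Let $T$ be a set of $d^*-1=h+s+1$ columns. By K\H{o}nig's theorem, a largest matching of elements of $T$ to sets containing them has size
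\[
\min_I\bigl(|I|+|T\setminus X(I)|\bigr)\ge s+1 .
\]
Fix a matching of size $s+1$. Consider the minor on the columns $T$, the matched rows and the Vandermonde rows. The monomial of the matching appears in it with a Vandermonde determinant as coefficient, up to sign. So this minor is a nonzero polynomial.

Over a large field we can give the indeterminates nonzero values that keep all these minors nonzero. The resulting code has locality $r$, distance at least $d^*$ and dimension at least $k$. By the bound \eqref{eq:bound}, its dimension is exactly $k$.
\end{IEEEproof}

\begin{lem}\label{lem:rel}
Let $C$ be an optimal LRC with repair system $\lambda_1,\dots,\lambda_t$, and let $B\subseteq C^\perp$ be an MDS code of dimension $d^*-1$. Then any $\kappa-1$ of the $\lambda_i$ form a basis of $C^\perp/B$. Consequently, for each $\kappa$-set $J\subseteq[t]$ there is a word
\[
w_J=\sum_{i\in J}\gamma_{J,i}\lambda_i\in B,\qquad\text{with all }\gamma_{J,i}\neq0 .
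\]
\end{lem}

\begin{IEEEproof}
The quotient has dimension $n-k-(d^*-1)=\kappa-1$. A nonzero word of $B$ has weight at least $k+\kappa$. By \eqref{eq:kk}, this exceeds the weight of any combination of $\kappa-1$ local checks. Both statements follow.
\end{IEEEproof}

\section{Optimality and Completeness of the Construction}\label{sec:converse}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}, part 1]
Every coordinate lies in the support of some $\lambda_i$. If $u=n-tm>0$, the second inequality of \eqref{eq:adm} reads $u(s+1)\le t(r+1-m)$. The sets $I_j$ are chosen cyclically, so each index lies in at most $r+1-m$ of them. Thus every $\lambda_i$ has weight at most $r+1$.

The $d^*-1$ monomial checks define a generalized RS code of distance $d^*$ that contains our code. It remains to find the dimension. For every polynomial $U$ of degree at most $s$,
\[
\sum_{i=1}^tU(c_i)\lambda_i(x)=U(x^m)\qquad\text{for all }x\in X .
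\]
This is clear on the fibres, and at $x_j$ it is Lagrange interpolation. Since $sm\le n-k-\kappa$, the spans of the local checks and of the monomial checks share a subspace of dimension $s+1$. The rank of all the checks is therefore at most $t+(d^*-1)-(s+1)=n-k$. So the dimension is at least $k$, and \eqref{eq:bound} forces equality.
\end{IEEEproof}

For the rest of this section, let $C$ be an RS-based optimal LRC with $\kappa\ge7$. We pass to the algebraic closure $\F$ and rescale the coordinates. The dual of the supercode is then
\[
B=\{(w(x))_{x\in X}:\deg w\le n-k-\kappa\}\subseteq C^\perp
\]
for some $n$-set $X\subset\F$. We identify words of $B$ with polynomials.

Fix a repair system with $t=\kappa+s$ groups. For $\kappa\le j\le t$, let $w_j$ be the word of Lemma~\ref{lem:rel} for $J=\{1,\dots,\kappa-1,j\}$. At a private coordinate of $G_j$, the polynomial $w_j$ is nonzero and the other $s$ polynomials vanish. So these $s+1$ polynomials are linearly independent.

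\begin{lem}\label{lem:conic}
For distinct $j_1,j_2,j_3\ge\kappa$, the rational functions $1/w_{j_1},1/w_{j_2},1/w_{j_3}$ are linearly dependent over $\F$.
\end{lem}

\begin{IEEEproof}
Let $Q=\{1,\dots,\kappa-1,j_1,j_2,j_3\}$, and put
\[
Y=\bigcup_{i\in Q}G_i,\qquad \Delta=(\kappa+2)(r+1)-|Y|\ge0 .
\]
For $i\in Q$, let $P_i$ be the set of coordinates of $G_i$ that lie in no other group indexed by $Q$. Then
\begin{equation}
\sum_{i\in Q}\bigl(r+1-|P_i|\bigr)\le2\Delta . \label{eq:private}
\end{equation}
Indeed, each shortfall $r+1-|G_i|$ contributes equally to the left side and to $\Delta$. A coordinate lying in $\mu\ge2$ of these groups contributes $\mu$ to the left side and $\mu-1$ to $\Delta$.

The three polynomials vanish on $X\setminus Y$. After dividing them by their greatest common divisor, we obtain polynomials $v_1,v_2,v_3$ of degree at most $|Y|-k-\kappa$. By \eqref{eq:kk}, this is at most
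\[
N=3(r+1)-2-\Delta .
\]
Consider the morphism $\psi=(v_1:v_2:v_3):\PP^1\to\PP^2$. For $x\in P_i$, the vector $(w_{j_1}(x),w_{j_2}(x),w_{j_3}(x))$ is $\lambda_i(x)$ times a nonzero vector that depends only on $i$. So $\psi$ sends all of $P_i$ to a single point $z_i$.

Since $|Q|\ge9$, we may pick nine indices in $Q$ and a nonzero cubic form $\Phi$ vanishing at their points $z_i$. The polynomial $\Phi(v_1,v_2,v_3)$ has degree at most $3N$. By \eqref{eq:private} it has at least $9(r+1)-2\Delta>3N$ roots, so it is zero. Hence the image of $\psi$ is an irreducible curve of degree at most three. It is not a line, because the $v_i$ are independent.

Suppose that it is a cubic, and let $e$ be the degree of $\psi$ onto its image. Then $3e\le N$. A smooth point has at most $e$ preimages. An irreducible cubic has at most one singular point, which is a double point and has at most $2e$ preimages. The sets $P_i$ are disjoint, so all but at most one of them have size at most $e\le N/3$. The left side of \eqref{eq:private} is then at least $8(2+\Delta)/3>2\Delta$, a contradiction.

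Thus $w_{j_1},w_{j_2},w_{j_3}$ satisfy a nontrivial homogeneous quadratic relation. Evaluating it at private coordinates of $G_{j_1},G_{j_2},G_{j_3}$ shows that it has no square terms. Dividing it by $w_{j_1}w_{j_2}w_{j_3}$ proves the lemma.
\end{IEEEproof}

We can now show that every RS-based optimal code has the overlap structure of Construction~\ref{con}, with a rational function in place of $x^m$.

\begin{lem}\label{lem:structure}
Suppose that $s\ge1$. There are a rational function $\varphi$ of degree $M\ge1$ and distinct points $p_1,\dots,p_t\in\PP^1$ with the following properties.
\begin{enumerate}
\item $sM\le n-k-\kappa$.
\item If a coordinate $x$ lies in at most $s$ groups, then it lies in exactly one group $G_i$, and $\varphi(x)=p_i$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
By Lemma~\ref{lem:conic}, the functions $1/w_j$ span a space of dimension two. So we can write $w_j=z/L_j(f,g)$, where $z$ is a rational function, $f$ and $g$ are coprime independent polynomials, and the $L_j$ are $s+1$ pairwise independent linear forms. The products $\prod_{l\ne j}L_l$ form a basis of the binary forms of degree $s$. With $w_0=z/\prod_jL_j(f,g)$, the span of the $w_j$ is therefore
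\[
W=\{w_0\,U(f,g):U\text{ is a binary form of degree }s\}.
\]
Both $w_0f^s$ and $w_0g^s$ are polynomials of degree at most $n-k-\kappa$. Since $f$ and $g$ are coprime, $w_0$ is a polynomial. The first property follows for $\varphi=(f:g)$ and $M=\max\{\deg f,\deg g\}$.

Each word of $W$ is a unique combination of the local checks. So there are linear functionals $\gamma_i$ on the binary forms of degree $s$ such that
\begin{equation}
w_0(x)\,U\bigl(f(x),g(x)\bigr)=\sum_{i:\,x\in G_i}\lambda_i(x)\gamma_i(U)
\qquad\text{for all }x\in X\text{ and all }U. \label{eq:eval}
\end{equation}
Any $s+1$ of the $\gamma_i$ are independent. Indeed, a word in their common kernel is a combination of $\kappa-1$ local checks, so it is zero by Lemma~\ref{lem:rel}.

Taking $x$ private in \eqref{eq:eval} shows that $\gamma_i$ is a nonzero multiple of evaluation at some point $p_i\in\PP^1$. These points are distinct, because any two of the $\gamma_i$ are independent.

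Now let $x$ lie in at most $s$ groups. Then \eqref{eq:eval} is a linear relation among evaluations at no more than $s+1$ distinct points. Such evaluations are independent on forms of degree $s$. But if $x\in G_i$ and $p_i\ne\varphi(x)$, then evaluation at $p_i$ has a nonzero coefficient in this relation. Hence $p_i=\varphi(x)$ for every group containing $x$, which gives the second property.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}, part 2]
The groups cover $X$, so $n\le t(r+1)$. If $s=0$, then \eqref{eq:adm} holds with $m=r+1$.

Let $s\ge1$. By Lemma~\ref{lem:structure}, all but at most $tM$ coordinates lie in at least $s+1$ groups. Hence
\[
t(r+1)\ge\sum_i|G_i|\ge n+s\,(n-tM)^+ .
\]
Together with $sM\le n-k-\kappa$ and $n\le t(r+1)$, this gives \eqref{eq:adm} for $m=\min\{M,r+1\}$.
\end{IEEEproof}

\section{The Parameters That Reed--Solomon Codes Miss}\label{sec:gap}

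We now compare admissibility with attainability. Fix $\kappa\ge7$ and $s\ge2$, let $t=\kappa+s$, and write
\[
n=t(r+1)-a,\qquad k=\kappa r-b,\qquad 0\le a\le r,\quad 0\le b<r .
\]

\begin{cor}\label{cor:gap}
\begin{enumerate}
\item If $b\ge\frac{\kappa-1}{t}\,a+s-1$, then an RS-based optimal LRC exists.
\item If
\[
\binom\kappa2\left\lceil a\Big/\binom t2\right\rceil\le b<\frac{\kappa-1}{t}\,a,
\]
then optimal LRCs exist over all sufficiently large fields, but no optimal LRC over any field is RS-based.
\end{enumerate}
As $r\to\infty$, the proportion of pairs $(a,b)$ in the second case tends to $\frac{(\kappa-1)(s-1)}{2t(t-1)}$.
\end{cor}

\begin{IEEEproof}
For $t'=\kappa+s'$ and $a'=t'(r+1)-n$, direct substitution gives
\begin{equation}
s'n-t'(n-k-\kappa)=\kappa a'-t'b. \label{eq:id}
\end{equation}
The second inequality of \eqref{eq:adm}, for $s'$ and $m$, says that $s'(n-t'm)^+\le a'$.

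For the first statement take $s'=s$ and $m=\min\{r+1,\lfloor(n-k-\kappa)/s\rfloor\}$. This is positive, since $n-k-\kappa=s(r+1)-a+b$. If $m=r+1$, then $n\le tm$ and we are done. Otherwise $sm\ge n-k-\kappa-(s-1)$, and \eqref{eq:id} gives $s(n-tm)\le\kappa a-tb+t(s-1)\le a$.

Suppose next that \eqref{eq:adm} holds for some $s'$ and $m$. Then $t'\ge t$, and \eqref{eq:id} gives $\kappa a'-t'b\le s'(n-t'm)\le a'$. Since $a'/t'=r+1-n/t'\ge a/t$, we get $b\ge(\kappa-1)a/t$. By Theorem~\ref{th:main}, there is no RS-based code in the second case.

For existence in that case, spread $a$ edges as evenly as possible over the pairs of a set of $t$ vertices. Let $G_i$ consist of the edges at vertex $i$ and $r+1-\deg(i)\ge1$ private elements. There are $n$ elements in total. Any $\kappa$ vertices span at most $b$ edges, so their groups cover at least $\kappa(r+1)-b=k+\kappa$ elements. Lemma~\ref{lem:exist} applies.

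Finally, the limiting proportion is the area of the part of the unit square between the lines through the origin of slopes $\frac{\kappa(\kappa-1)}{t(t-1)}$ and $\frac{\kappa-1}{t}$.
\end{IEEEproof}

For $\kappa=s\to\infty$, this proportion tends to $1/8$.

\section{Generalization to Other Algebraic Codes}\label{sec:general}

One might still hope to close the gap with a curve of higher genus, with a supercode of slightly smaller distance, or with skew polynomials. We test these possibilities on the following family, whose rate tends to $2/3$. For $s\ge4$, let
\begin{equation}
t=3s,\qquad \kappa=2s,\qquad r=\binom t2,\qquad n=t(r+1)-\binom t2,\qquad k=\kappa r-\binom\kappa2 . \label{eq:family}
\end{equation}
Here $\lceil k/r\rceil=\kappa$ and $s=\Theta(n^{1/3})$. These parameters force the groups to overlap like the vertex stars of a complete graph.

\begin{lem}\label{lem:complete}
Optimal LRCs with parameters \eqref{eq:family} exist over all sufficiently large fields. Every repair system of such a code has exactly $t$ groups, all of size $r+1$. Any two groups share exactly one coordinate, and no three share a coordinate.
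\end{lem}

\begin{IEEEproof}
The set system just described satisfies the hypotheses of Lemma~\ref{lem:exist}, which gives existence.

Since $n>(t-1)(r+1)$, a repair system has at least $t$ groups. Take any $t$ of them. For $J\subseteq[t]$, put $\delta(J)=|J|(r+1)-|\bigcup_{i\in J}G_i|$. Then $\delta([t])\ge\binom t2$, and Lemma~\ref{lem:union} gives $\delta(J)\le\binom\kappa2$ when $|J|=\kappa$.

Form a multigraph on $[t]$ as follows. Place $r+1-|G_i|$ loops at $i$. For each coordinate, add a spanning tree on the groups that contain it. This multigraph has $\delta([t])$ edges, and the number $e(J)$ of edges inside $J$ is at most $\delta(J)$.

A random $\kappa$-set $J$ contains a given non-loop edge with probability $\binom\kappa2/\binom t2$, and a given loop with larger probability. So the mean of $e(J)$ is at least $\binom\kappa2$, and all our inequalities are equalities. That is, there are no loops, the $t$ groups cover all coordinates, and $e(J)=\delta(J)=\binom\kappa2$ for every $\kappa$-set $J$. By minimality there are no other groups.

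If a coordinate lay in three groups, its tree would contain a path $i,l,j$. A $\kappa$-set containing $i$ and $j$ but not $l$ would then have $e(J)<\delta(J)$. So no such coordinate exists.

Finally, let $e_{ij}=|G_i\cap G_j|$. For every $(\kappa-1)$-set $J'$ avoiding $i$ and $j$, comparing $J'\cup\{i\}$ with $J'\cup\{j\}$ gives $\sum_{l\in J'}(e_{il}-e_{jl})=0$. Since $1\le\kappa-1<t-2$, the differences $e_{il}-e_{jl}$ are all equal, and hence zero. So all the $e_{ij}$ are equal, and their common value is one.
\end{IEEEproof}

In particular, each group has $m_0=r+2-t$ private coordinates. With $h=n-k-t$, we have
\begin{equation}
d^*=h+s+2,\qquad h+s=sm_0+\binom s2,\qquad m_0\ge s^2+9s . \label{eq:numbers}
\end{equation}

\subsection{Algebraic Geometry Codes}

An \emph{algebraic geometry code} is obtained by evaluating a Riemann--Roch space $L(D)$ at $n$ rational points of a smooth, projective, absolutely irreducible curve. We allow nonzero column multipliers. The \emph{designed distance} of the code is $n-\deg D$.

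We use three standard facts~\cite[Chapters 1 and 2]{Sti}, where $g$ denotes the genus.
\begin{itemize}
\item If $0\le\deg D\le2g-2$, then $\dim L(D)\le1+\frac12\deg D$ (Clifford).
\item If $\deg D>2g-2$, then $\dim L(D)=\deg D+1-g$ (Riemann--Roch).
\item The dual code is an algebraic geometry code on the same points, for a divisor $D'$ of degree $n+2g-2-\deg D$.
\end{itemize}
Our proof counts quadrics. This idea goes back to Castelnuovo and is familiar from the cryptanalysis of algebraic geometry codes~\cite{CMP}.

\begin{theo}\label{th:ag}
Every algebraic geometry code that contains an optimal LRC with parameters \eqref{eq:family} has designed distance at most
\[
d^*-s-1+\sqrt{4s+2}.
\]
\end{theo}

By Lemma~\ref{lem:exist}, designed distance $d^*-s-1$ is achievable in genus zero. So the least possible gap is $(1-o(1))s$.

\begin{IEEEproof}
Let $C$ be the LRC, extended to the field of the supercode, and let $d_0=n-\deg D$. We may assume that $d_0\ge h+1$. Then $\deg D\le k+t-1<2k-2$, while $\dim L(D)\ge k$. By Clifford's theorem, $\deg D>2g-2$. Hence the dual $B\subseteq C^\perp$ of the supercode has dimension $d_0+g-1$.

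Let $W=B\cap\langle\lambda_1,\dots,\lambda_t\rangle$ and $\omega=\dim W\le t$. Since $\dim C^\perp=h+t$,
\begin{equation}
d_0+g-1-h\le\omega . \label{eq:omega}
\end{equation}
In particular $g\le\omega$, and $\deg D'=d_0+2g-2<h+2t$. By \eqref{eq:numbers},
\begin{equation}
2\deg D'<2sm_0+s^2+9s\le(2s+1)m_0 . \label{eq:degree}
\end{equation}

Choose a basis of $W$. Let $v(x)\in\F^\omega$ be the vector of its values at the coordinate $x$, and let $z_i\in\F^\omega$ be the vector of its coefficients of $\lambda_i$. Then $v(x)=\sum_i\lambda_i(x)z_i$, and the $z_i$ span $\F^\omega$.

Let $\Phi$ be a quadratic form that vanishes at $z_1,\dots,z_{2s+1}$. Up to nonzero multipliers, $x\mapsto\Phi(v(x))$ is the evaluation of a function in $L(2D')$. It vanishes at $(2s+1)m_0$ private coordinates, so by \eqref{eq:degree} it vanishes everywhere. The private coordinates now give $\Phi(z_i)=0$ for every $i$. The coordinate shared by $G_i$ and $G_j$ gives $\Phi(\alpha z_i+\beta z_j)=0$ for some nonzero $\alpha$ and $\beta$. In a basis chosen among the $z_i$, all coefficients of $\Phi$ therefore vanish.

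Thus $2s+1$ linear conditions force a quadratic form in $\omega$ variables to be zero. This gives $\binom{\omega+1}2\le2s+1$, so $\omega<\sqrt{4s+2}$. By \eqref{eq:omega}, $d_0\le h+1+\omega$, as claimed.
\end{IEEEproof}

\subsection{Linearized Reed--Solomon Codes}

Let $q=Q^\ell$, and let $\sigma$ generate the Galois group of $\F_q$ over $\F_Q$. Let $\cR=\F_q[Z;\sigma]$ be the skew polynomial ring, in which $Z\alpha=\sigma(\alpha)Z$. For each coordinate $x$, choose $a_x,\beta_x\in\F_q$. Make $\F_q$ into a left $\cR$-module $V_x$ by setting $Z\cdot y=a_x\sigma(y)$. A \emph{skew RS code} of dimension $R$ is an $[n,R]$ MDS code of the form
\[
\{(f\cdot\beta_x)_x: f\in\cR,\ \deg f<R\},
\]
up to nonzero column multipliers. This class contains the generalized RS codes, the Gabidulin codes and the linearized RS codes~\cite{MP}. It underlies the small-field constructions of maximally recoverable LRCs in~\cite{MPK,GG}.

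\begin{theo}\label{th:skew}
Suppose that an optimal LRC with parameters \eqref{eq:family} is contained in a code of distance $d^*$ whose dual is a skew RS code over $\F_q$. Then $q\ge n^{(1-o(1))\log_2\log n}$ as $s\to\infty$.
\end{theo}

We use the classical reduced norm of a skew polynomial; see, for example,~\cite{CL}. The element $T=Z^\ell$ is central. It acts on $V_x$ as multiplication by the norm $\tau_x\in\F_Q$ of $a_x$. The ring $\cR$ is a free left $\F_q[T]$-module with basis $1,Z,\dots,Z^{\ell-1}$. Let $\nu(f)\in\F_q[T]$ be the determinant of the matrix whose rows are $f,Zf,\dots,Z^{\ell-1}f$ in this basis.

\begin{lem}\label{lem:norm}
A skew RS code of dimension $R>\ell$ has the following properties.
\begin{enumerate}
\item At most $\ell$ coordinates share a value of $\tau_x$.
\item If $f\ne0$ has degree less than $R$ and its codeword vanishes on a set $Y$ of $R-1$ coordinates, then $\nu(f)$ is a nonzero constant multiple of $\prod_{x\in Y}(T-\tau_x)$.
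\item For fixed $f$ and $g$, the polynomials $\nu(\alpha f+\beta g)$ with $\alpha,\beta\in\F_q$ span a space of dimension at most $2^\ell$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
By the MDS property, the evaluation map $\cR\to\bigoplus_{x\in Y}V_x$ is onto whenever $|Y|\le R$. If $\tau_x=\tau$ on $Y$, the map factors through $\cR/\cR(T-\tau)$, which has dimension $\ell$ over $\F_q$. This proves 1).

In 2), the map factors through $\cR/\cR f$, which has dimension $\deg f\le|Y|$. So $\cR/\cR f\cong\bigoplus_{x\in Y}V_x$. The left side is the cokernel of the matrix defining $\nu(f)$. Hence $\nu(f)$ is, up to a nonzero constant, the characteristic polynomial of $T$ on this module.

For 3), note that $Z^j(\alpha f+\beta g)=\sigma^j(\alpha)Z^jf+\sigma^j(\beta)Z^jg$, and expand the determinant by linearity in its rows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:skew}]
Let $B$ be the skew RS code. Its dimension is $R=d^*-1$. If $\ell\ge\log^2n$, then $q\ge2^\ell$ suffices. So assume $\ell<\log^2n$; in particular $\ell<R$ for large $s$. Put $K=2^\ell+1$. We claim that
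\begin{equation}
\ell\,(3\cdot K!)^3>t. \label{eq:claim}
\end{equation}
Since $t=\Theta(n^{1/3})$, the claim gives $\ell\ge(1-o(1))\log_2\log n$. By Lemma~\ref{lem:norm} we have $Q\ge n/\ell$, and the theorem follows.

Suppose that \eqref{eq:claim} fails. Let $u=K!-1$ and $v=K+2u$, so that $\ell v^3\le t$. Write $\tau_{ij}$ for the value of $\tau$ at the coordinate shared by $G_i$ and $G_j$, and regard it as a colour on the edge $ij$ of the complete graph. At most $\ell t^2/4$ pairs of edges have equal colours. Each pair lies in a random $v$-set of vertices with probability at most $(v/t)^3$. So some $v$-set spans edges of distinct colours. Name its vertices
\[
1,\dots,K,\qquad l_1,l_1',\dots,l_u,l_u',
\]
and choose a set $I_0$ of $s-1-u$ further vertices.

For $S\subseteq[u]$, let
\[
I_S=I_0\cup\{l_j:j\in S\}\cup\{l_j':j\notin S\}.
\]
For $i\le K$, consider the word $w_J$ of Lemma~\ref{lem:rel}, where $J$ is the complement of $I_S\cup\{i\}$. These $K$ words are combinations of the $\kappa+1$ local checks indexed outside $I_S$. By Lemma~\ref{lem:rel}, they lie in a two-dimensional subspace of $B$.

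The groups in $J$ cover exactly $k+\kappa$ coordinates, so $w_J$ vanishes on the remaining $R-1$. These consist of a set that does not depend on $i$, the private coordinates of $G_i$, and the coordinates shared by $G_i$ with the groups in $I_S$. We apply parts 2) and 3) of Lemma~\ref{lem:norm} and cancel the common factor. Since $K>2^\ell$, we find that for every $S$ the $K$ functions
\[
A_i(T)\prod_{j\in S}\frac{T-\tau_{il_j}}{T-\tau_{il_j'}},\qquad 1\le i\le K,
\]
are linearly dependent over $\F_q$. Here the $A_i$ are nonzero polynomials that do not depend on $S$.

Evaluate these functions at independent variables $T_1,\dots,T_K$ and take the determinant. For every $S$ we obtain
\begin{equation}
\sum_{\pi}\operatorname{sgn}(\pi)\prod_{i=1}^KA_i(T_{\pi(i)})\prod_{j\in S}\rho_{\pi,j}=0,
\qquad
\rho_{\pi,j}=\prod_{i=1}^K\frac{T_{\pi(i)}-\tau_{il_j}}{T_{\pi(i)}-\tau_{il_j'}}, \label{eq:det}
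\end{equation}
where $\pi$ runs over the permutations of $[K]$. The colours are distinct, so for each $j$ the function $\rho_{\pi,j}$ determines $\pi$.

List the non-identity permutations as $\pi_1,\dots,\pi_u$. Multiply \eqref{eq:det} by $\prod_{j\notin S}(-\rho_{\pi_j,j})$ and sum over $S$. The term of $\pi$ acquires the factor $\prod_j(\rho_{\pi,j}-\rho_{\pi_j,j})$, so only the identity survives. We are left with
\[
\prod_{i=1}^KA_i(T_i)\prod_{j=1}^u\bigl(\rho_{\mathrm{id},j}-\rho_{\pi_j,j}\bigr)=0 .
\]
Every factor is nonzero. This contradiction proves \eqref{eq:claim}.
\end{IEEEproof}

\section{Conclusions}

For $k>6r$ we determined all parameters for which an optimal LRC can inherit its distance from an RS code, and we constructed these codes explicitly over small fields. A positive proportion of the attainable parameters is left out. On an infinite family of parameters, algebraic geometry supercodes fail over every field, and linearized RS supercodes fail over every field of polynomial size.

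Two questions remain. The first is the classification for $k\le6r$. The second is whether arbitrary optimal LRCs with parameters \eqref{eq:family} need fields of superpolynomial size. We conjecture that they do, but our arguments do not prove it.

\end{document}
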